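\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rann}{r.ann}
\DeclareMathOperator{\lann}{l.ann}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\ugr}{r.u.gr}

\begin{document}

\title[Injective homogeneity and grade symmetry]{Injective homogeneity and grade symmetry for noetherian rings}
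\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and MacLeod proved that a noetherian ring which is module-finite over its centre is injectively homogeneous precisely when it is centrally Macaulay, grade symmetric and of finite injective dimension. We remove both the finiteness over the centre and the Macaulay hypothesis. For a class containing all fully bounded noetherian rings and all noetherian rings with normal separation, injective homogeneity is equivalent to grade symmetry together with finite injective dimension on one side. Such rings are catenary, and grade equals height for their prime ideals; in the fully bounded case they are Auslander-Gorenstein. Examples show that both directions of the equivalence fail for arbitrary noetherian rings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $R$ be a noetherian ring. When $R$ is commutative, finite injective dimension forces it to be Cohen-Macaulay. When $R$ is a finite module over its centre $Z(R)$, the part of the Gorenstein rings is played by the injectively homogeneous rings of Brown and Hajarnavis \cite{BrH2}. Brown and MacLeod \cite[Theorem 1.1]{BM} characterised these by three conditions: $R$ is a maximal Cohen-Macaulay $Z(R)$-module, $R$ is grade symmetric, and $R$ has finite injective dimension. Their arguments rest on central localisation and central regular sequences. The present paper has three aims:
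\begin{enumerate}
\item[(i)] to prove this characterisation with no assumption on the centre, and with the Macaulay property as a conclusion;
\item[(ii)] to deduce the Auslander-Gorenstein property for fully bounded noetherian (FBN) rings;
\item[(iii)] to decide whether the characterisation holds for all noetherian rings.
\end{enumerate}
The tools are developed in \S\S2,3, aims (i) and (ii) occupy \S\S4,5, and (iii) is the subject of \S6.

\subsection{}
We say that $R$ has \emph{bounded separation} if, in each prime factor ring $A$ of $R$, every non-zero ideal contains an element $x$ such that $xA\cap Ax$ contains a non-zero ideal. This holds for all FBN rings, hence for all noetherian PI rings. It also holds for all noetherian rings with normal separation, a class which includes many quantum groups and enveloping algebras (Examples \ref{ex}).

\subsection{Grade symmetry}
The \emph{grade} of a module $X$ is $j(X)=\inf\{i:\Ext^i_R(X,R)\neq0\}$. A bimodule has a left grade $j^\ell$ and a right grade $j^r$. A \emph{subfactor} of $R$ is a non-zero bimodule $I/J$, where $J\subset I$ are ideals. We call $R$ \emph{grade symmetric} if $j^\ell(B)=j^r(B)$ for every subfactor $B$. This asks for less than the definitions in \cite{BM} and \cite{ASZ}, which involve larger classes of bimodules. We call $R$ \emph{height Macaulay} if, for every subfactor $B$,
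\[ j^\ell(B)=j^r(B)=\hgt(\lann B)=\hgt(\rann B).\]
Here the height of an ideal is the least height of a prime containing it. In particular, $j^\ell(R/P)=j^r(R/P)=\hgt(P)$ for all primes $P$ of such a ring. A commutative noetherian ring is height Macaulay exactly when it is Cohen-Macaulay.

\subsection{Homological hierarchy}
The \emph{right upper grade} of a maximal ideal $M$ is $\ugr(M)=\sup\{i:\Ext^i_R(R/M,R_R)\neq0\}$, with $\sup\emptyset=-\infty$. Following Stafford and Zhang \cite{SZ}, $R$ is \emph{right injectively homogeneous} if it has finite right injective dimension and $\ugr$ is constant on each clique of maximal ideals. It is \emph{homologically homogeneous} if in addition its global dimension is finite. For a ring finite over its centre, the cliques of maximal ideals are the fibres over the maximal ideals of $Z(R)$, by M\"uller's theorem \cite[Theorem III.9.2]{BG}. So these definitions extend those of \cite{BM}. Our main result is:

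\begin{theorem}\label{main}
Let $R$ be a noetherian ring with bounded separation. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is right injectively homogeneous [resp.\ homologically homogeneous];
\item[(ii)] $R$ is grade symmetric and has finite right injective dimension [resp.\ finite global dimension];
\item[(iii)] $R$ is height Macaulay and has finite right injective dimension [resp.\ finite global dimension].
\end{enumerate}
When they hold, $R$ is catenary and $\ugr(M)=\hgt(M)$ for every maximal ideal $M$.
\end{theorem}

Recall that $R$ is \emph{Auslander-Gorenstein} if it has finite injective dimension on both sides and, for all finitely generated left or right modules $X$ and all $i$, every submodule of $\Ext^i_R(X,R)$ has grade at least $i$.

\begin{theorem}\label{fbn}
Let $R$ be an FBN ring satisfying the conditions of Theorem \ref{main}.
\begin{enumerate}
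\item[(i)] $R$ is left injectively homogeneous, and both its injective dimensions equal $\Kdim R$.
\item[(ii)] $R$ is Auslander-Gorenstein.
\item[(iii)] $j(X)=\hgt(\ann X)$ for every non-zero finitely generated left or right module $X$.
\item[(iv)] If all maximal ideals have the same right upper grade, then $j(X)+\Kdim X=\Kdim R$ for all such $X$.
\end{enumerate}
\end{theorem}

The closest earlier results beyond \cite{BM} are these. Stafford and Zhang \cite{SZ} obtained the Auslander-Gorenstein and Macaulay properties for noetherian PI rings under the hypothesis of (iv), and developed the theory of homologically homogeneous PI rings. Yi \cite{Yi} proved the Auslander condition for injectively homogeneous rings integral over their centres, and Teo \cite{Teo} for local FBN rings of finite global dimension. In \cite{ASZ}, grade symmetry is studied with the Auslander-Gorenstein property as a hypothesis. That property is also assumed in the catenarity theorem of Goodearl and Lenagan \cite{GL} for algebras with normal separation. Recently Shen \cite{Shen} showed that the two injective dimensions of a module-finite algebra with the Auslander condition agree, while Shaul \cite{Sha} showed that for general noetherian rings one can be finite and the other infinite.

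\subsection{Arbitrary noetherian rings}
Some restriction on $R$ is necessary in each direction of Theorem \ref{main}.

\begin{theorem}\label{false}
{\rm(i)} There is a homologically homogeneous noetherian domain which is not grade symmetric.

{\rm(ii)} There is a grade symmetric prime noetherian ring of finite global dimension which is not right injectively homogeneous.
\end{theorem}

\subsection{Notation}
Noetherian rings are noetherian on both sides. A \emph{noetherian bimodule} is an $R$-bimodule which is finitely generated on each side. We write $E(X)$ for an injective hull of $X$, and $Q_P$ for the Goldie quotient ring of a prime factor $R/P$. The classical Krull dimension of $R/I$ is denoted by $d(I)$; thus $d(I)<d(P)$ whenever $P$ is prime and $P\subsetneq I$. Background material can be found in \cite{GW} and \cite{MR}.

Put $D^iX=\Ext^i_R(X,R)$. For a bimodule $B$ we write $D^i_rB$ or $D^i_\ell B$, according as $B$ is viewed as a right or a left module. These are again bimodules. For an ideal $I$, the bimodule $D^i_r(R/I)$ is finitely generated on the left and is killed by $I$ on the right. If $X$ is a finitely generated right module and $E$ is an injective left module, then there is a natural isomorphism
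\begin{equation}\label{tor}
\Hom_R(D^iX,E)\cong\Tor_i^R(X,E),
\end{equation}
by \cite[VI.5.3]{CE}. A statement obtained by exchanging left and right is called a \emph{mirror image}.

\section{Rings with bounded separation}

\subsection{Definition and examples}

\begin{definition}
An element $x$ of a prime noetherian ring $A$ is \emph{bounded} if $xA\cap Ax$ contains a non-zero ideal. Thus a noetherian ring has bounded separation when every non-zero ideal of every prime factor ring contains a bounded element.
\end{definition}

\begin{examples}\label{ex}
(i) In a prime FBN ring every regular element is bounded. So FBN rings have bounded separation.

(ii) A ring has \emph{normal separation} if, for all primes $P\subsetneq P'$, the ideal $P'/P$ contains a non-zero normal element of $R/P$. Such elements are bounded, and every non-zero ideal of $R/P$ contains a product of them. So normal separation implies bounded separation. Examples are the enveloping algebras of finite dimensional solvable complex Lie algebras and the generic quantised coordinate rings of semisimple groups; see \cite{GL}, \cite{BG}.
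\end{examples}

\emph{In \S\S2--5, $R$ is a noetherian ring with bounded separation.} This hypothesis passes to factor rings and to the opposite ring.

Let $P$ be a prime and $A=R/P$. Bounded elements of $A$ are regular, and products of them are bounded. If $J\subseteq xA$ is a non-zero ideal and $y\in J$ is bounded, then $Ay\subseteq xA$. Together with its mirror image, this shows that the bounded elements form an Ore set. We denote the localisation by $S_P$. It is a simple noetherian subring of $Q_P$, and equals $Q_P$ when $R$ is FBN. An element of an $A$-module is killed by a bounded element if and only if it is killed by a non-zero ideal.

\subsection{Prime ideals}
A \emph{bond} from $P_1$ to $P$ is a non-zero noetherian bimodule with prime left and right annihilators $P_1$ and $P$, torsion-free over both $R/P_1$ and $R/P$. Every noetherian bimodule has a finite chain of sub-bimodules whose factors are bonds \cite[Chapter 8]{GW}. The prime $P_1$ is \emph{linked} to $P$ if $(P_1\cap P)/K$ is a bond from $P_1$ to $P$ for some ideal $K\supseteq P_1P$. The \emph{cliques} are the classes of the equivalence relation generated by links. A link in a factor ring of $R$ is a link in $R$.

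If a noetherian bimodule $B$ has $k$ generators on the left, then $R/\rann B$ embeds in the right module $B^k$. Hence
\begin{equation}\label{map}
\rann B\subseteq P\quad\Longrightarrow\quad \Hom_R(B_R,E(R/P))\neq0.
\end{equation}

\begin{proposition}\label{slc}
{\rm(i)} Let $P$ be a prime. A finitely generated $R/P$-module with an unfaithful essential submodule is unfaithful. Thus $R$ satisfies the strong second layer condition.

{\rm(ii)} Every finitely generated module $X$ is killed by a product of primes, each lying in the clique of an associated prime of $X$.

{\rm(iii)} $d(\lann B)=d(\rann B)$ for every noetherian bimodule $B$. In particular, $d$ takes a constant value $d(\Omega)$ on each clique $\Omega$, and distinct members of $\Omega$ are incomparable.
\end{proposition}

\begin{proof}
(i) Let $X$ be such a right module over $A=R/P$, and let $U$ be its torsion submodule with respect to the bounded elements. Then $U$ is essential and $UI=0$ for some non-zero ideal $I$. Choose a bounded $x\in I$ and a non-zero ideal $J\subseteq Ax$. If $v\in X$ and $vx\in U$, then $v\in U$, so $vx=0$. As $XJ\subseteq Xx$, we get $XJ\cap U=0$, so $XJ=0$.

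(ii) By noetherian induction, assume the claim for proper quotients of $X$. If $X$ is not uniform, it embeds in the sum of its projections to the indecomposable summands of $E(X)$. These are proper quotients whose associated primes are among those of $X$, so we are done. Let $X$ be uniform, with associated prime $P$. Jategaonkar's Main Lemma \cite[Theorem 12.1]{GW} and (i) show that every associated prime of $X/\ann_X(P)$ is linked to $P$. Now apply the inductive hypothesis to this quotient.

(iii) This is Jategaonkar's theorem that two noetherian rings with the second layer condition have the same classical Krull dimension if there is a bimodule over them which is finitely generated and faithful on each side \cite[Corollary 14.5]{GW}.
\end{proof}

\begin{lemma}\label{proj}
Let $B$ be a noetherian bimodule whose right annihilator is a prime $P$. Then $B\otimes_{R/P}S_P$ is a projective generator for $S_P$.
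\end{lemma}

\begin{proof}
The module is non-zero and $S_P$ is simple, so it suffices to prove projectivity. For this we may assume that $B$ is a bond from some $P_1$ to $P$. Put $A=R/P_1$ and $C=R/P$.

Since $Q_P$ is semisimple, there are $b_1,\dots,b_k\in B$ and $f_i\in\Hom_C(B,Q_P)$ with $b=\sum b_if_i(b)$ for all $b\in B$. Choose a regular $y\in C$ with $yf_i(B)\subseteq C$ for all $i$. As $By\cong B$ on the left, $B/By$ is a torsion $A$-module. So there are a regular $a\in A$ and $b_i'\in B$ with $ab_i=b_i'y$ for all $i$. Then $ab=\sum b_i'\,yf_i(b)$, so multiplication by $a$ factors through $C^k$.

The elements of $A$ whose action on $B$ factors through a finitely generated free $C$-module therefore form a non-zero ideal. Take a bounded element $x$ in it. Then $x$ acts injectively on $B$, and $B/xB$ is a quotient of $B/JB$ for a non-zero ideal $J$ of $A$. By Proposition \ref{slc}(iii), $B/JB$ is unfaithful over $C$. So $x$ is an automorphism of $B\otimes S_P$ which factors through a free module.
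\end{proof}

\subsection{Injective modules and cliques}
We do not assume that cliques are localisable. The next results take the place of localisation.

\begin{definition}
Let $\Omega$ be a clique. A module is \emph{$\Omega$-torsion} if each of its elements is killed by an ideal which lies in no member of $\Omega$. A module is \emph{$\Omega$-injective} if it is injective and all its associated primes lie in $\Omega$.
\end{definition}

There are no non-zero maps from an $\Omega$-torsion module to an $\Omega$-injective one. A module killed by an ideal $I$ with $d(I)<d(\Omega)$ is $\Omega$-torsion.

\begin{lemma}\label{good}
Let $E$ be an $\Omega$-injective right module, let $J\subseteq I$ be ideals, and put $L=\ann_E(J)/\ann_E(I)$.

{\rm(i)} All terms of the minimal injective resolution of $L$ are $\Omega$-injective.

{\rm(ii)} If $LP=0$ with $P\in\Omega$, then $L$ is an $S_P$-module.
\end{lemma}

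\begin{proof}
Call a right module $L$ \emph{good} if
\begin{enumerate}
\item[(a)] each element of $L$ is killed by a product of members of $\Omega$; and
\item[(b)] for all $P\in\Omega$ and $k\geq0$, the bounded elements of $R/P$ act bijectively on $\Ext^k_R(R/P,L)$.
\end{enumerate}
By the five lemma, the quotient of a good module by a good submodule is good.

We claim that $\ann_E(I)$ is good for every ideal $I$. Condition (a) follows from Proposition \ref{slc}(ii). For (b), note that
\[\Ext^k_R(R/P,\ann_E(I))\cong\Hom_R(B,E),\qquad B=\Tor_k^R(R/P,R/I),\]
and that $B$ is a noetherian bimodule with $PB=0$. Let $x\in A=R/P$ be bounded, and let $K\subseteq xA\cap Ax$ be a non-zero ideal. The kernel of $x$ on $B$ lies in $\{b:Kb=0\}$, and its cokernel is a quotient of $B/KB$. By Proposition \ref{slc}(iii), both these bimodules are $\Omega$-torsion on the right. Hence $x$ acts bijectively on $\Hom_R(B,E)$, proving the claim.

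So the module $L$ of the lemma is good. For any good $L$ and any $P\in\Omega$, (b) with $k=0$ says that $\ann_L(P)$ is an $S_P$-module. This gives (ii). With (a), it also shows that every associated prime of $L$ lies in $\Omega$. Thus $E(L)$ is $\Omega$-injective, so it is good, and hence so is $E(L)/L$. Induction gives (i).
\end{proof}

\begin{proposition}\label{vanish}
Let $E$ be an $\Omega$-injective left module.

{\rm(i)} $\Tor^R_*(X,E)=0$ for every $\Omega$-torsion right module $X$.

{\rm(ii)} $\Tor^R_*(S_P,E)=0$ for every prime $P\notin\Omega$.
\end{proposition}

\begin{proof}
(i) Let $P\in\Omega$ and let $L$ be an injective right $S_P$-module. Then $L$ is injective over $R/P$, so $L=\ann_{E(L)}(P)$, and $E(L)$ is $\Omega$-injective. By Lemma \ref{good}(i),
\[\Hom_{S_P}(\Tor_k^R(X,S_P),L)\cong\Ext^k_R(X,L)=0\]
for all $k$. Since $L$ was arbitrary,
\begin{equation}\label{flat}
\Tor^R_*(X,S_P)=0\qquad(P\in\Omega).
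\end{equation}
By change of rings, $\Tor_*^R(X,-)$ vanishes on all left $S_P$-modules. Now $E$ is the directed union of the submodules $\ann_E(I)$, with $I$ a product of members of $\Omega$. By the mirror image of Lemma \ref{good}(ii), each of these has a finite filtration whose factors are modules over rings $S_P$, $P\in\Omega$. This proves (i).

(ii) If $d(P)\leq d(\Omega)$, then $P$ lies in no member of $\Omega$, and (i) applies to $X=S_P$. If $d(P)>d(\Omega)$, then $E$ is torsion with respect to the clique of $P$, and the mirror image of (\ref{flat}) applies.
\end{proof}

\subsection{The ordering of cliques}

\begin{lemma}\label{sub}
A subfactor $I/J$ is $\Omega$-torsion on the left if and only if it is $\Omega$-torsion on the right.
\end{lemma}

\begin{proof}
Suppose that $\rann(I/J)\subseteq P\in\Omega$, and let $E$ be the injective hull of the right module $R/P$. By (\ref{map}) there is a non-zero map $I/J\to E$. Extending it to $R/J$ gives $e\in E$ with $eJ=0\neq eI$. Put $K=\lann(I/J)$. Then $eKI=0$, so $K$ kills a non-zero element of $E/\ann_E(I)$. By Lemma \ref{good}(i), $K$ lies in a member of $\Omega$. The converse is the mirror image.
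\end{proof}

Write $\Omega\leq\Omega'$ if some member of $\Omega$ is contained in a member of $\Omega'$. Lemma \ref{sub}, applied to the bonds defining links, shows that then \emph{every} member of $\Omega$ is contained in a member of $\Omega'$. Hence $\leq$ is a partial order, and $\Omega<\Omega'$ implies $d(\Omega')<d(\Omega)$.

Call a non-empty set $Z$ of primes \emph{closed} if it is a union of cliques and contains all primes which contain one of its members. An example is the union $Z(\Omega)$ of the cliques $\Omega'\geq\Omega$. Let $\mathcal F(Z)$ be the set of ideals containing a product of members of $Z$. A module is \emph{$Z$-primary} if each of its elements is killed by an ideal in $\mathcal F(Z)$. By Proposition \ref{slc}(ii), this holds exactly when all its associated primes are in $Z$. So the minimal injective resolution of a $Z$-primary module consists of $Z$-primary modules.

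\begin{corollary}\label{supp}
If $Z$ is closed and $X$ is a finitely generated $Z$-primary module, then each $D^iX$ is $Z$-primary.
\end{corollary}

\begin{proof}
Let $\Omega$ be a clique outside $Z$. Then $X$ is $\Omega$-torsion. By (\ref{tor}) and Proposition \ref{vanish}(i), $D^iX$ has no non-zero map to an $\Omega$-injective module. So it has no associated prime in $\Omega$.
\end{proof}

\section{Consequences of bounded separation}

\subsection{Local cohomology}
We start with a standard observation.

\begin{lemma}\label{grade}
Let $I$ be an ideal with $j^r(R/I)\geq t$, and let $X$ be a right $R/I$-module. Then $j(X)\geq t$ and $D^tX\cong\Hom_R(X,D^t_r(R/I))$. Consequently, for every non-zero right module $X$,
\[j(X)\geq\min\{j^r(R/P):P\supseteq\ann X,\ P\text{ prime}\}.\]
\end{lemma}

\begin{proof}
Use the spectral sequence $\Ext^a_{R/I}(X,D^b_r(R/I))\Rightarrow D^{a+b}X$. For the last claim, filter $X$ using a product of primes over $\ann X$ which kills it.
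\end{proof}

For a closed set $Z$, define the bimodules
\[H^q_Z=\varinjlim_{I\in\mathcal F(Z)}D^q_r(R/I).\]
Part (i) of the next result is modelled on the left-right symmetry of local cohomology for graded algebras, due to Van den Bergh \cite{VdB}. Part (ii) is what allows us to proceed without knowing that $D^q_r(R/I)$ is finitely generated on the right.

\begin{proposition}\label{lc}
Let $Z$ be closed.

{\rm(i)} $H^q_Z\cong\varinjlim_{J\in\mathcal F(Z)}D^q_\ell(R/J)$ as bimodules.

{\rm(ii)} $H^q_Z$ is a directed union of noetherian bimodules which are $Z$-primary on both sides.

{\rm(iii)} $\min_{P\in Z}j^r(R/P)=\inf\{q:H^q_Z\neq0\}=\min_{P\in Z}j^\ell(R/P)$. If this number $t$ is finite, then $D^t_r(R/P)$ embeds in $H^t_Z$ and is a noetherian bimodule, for each $P\in Z$.
\end{proposition}

\begin{proof}
(i) Let $G$ and $F$ be projective resolutions of a left module $Y$ and a right module $X$. Let $K^q(Y,X)$ be the cohomology of the total complex of
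\[\Hom_R(G,\Hom_R(F,R))\cong\Hom_R(F,\Hom_R(G,R)).\]
This is an additive functor of each variable, with $K^q(R,X)=D^qX$ and $K^q(Y,R)=D^qY$. By functoriality $K^q(R/J,R/I)$ is a bimodule, and there are bimodule maps
\begin{equation}\label{two}
D^q_r(R/I)\longleftarrow K^q(R/J,R/I)\longrightarrow D^q_\ell(R/J).
\end{equation}
There is a natural spectral sequence $\Ext^a_R(Y,D^bX)\Rightarrow K^{a+b}(Y,X)$. Fix $I\in\mathcal F(Z)$ and put $H=D^b_r(R/I)$. By Corollary \ref{supp}, the left module $H$ has a $Z$-primary injective resolution. So $\varinjlim_J\Ext^a_R(R/J,H)$ is $H$ for $a=0$ and is zero for $a>0$. Hence the left-hand map in (\ref{two}) becomes an isomorphism in the limit over $J$. Symmetrically, the right-hand map becomes an isomorphism in the limit over $I$. Taking both limits proves (i).

(ii) The images of the $D^q_r(R/I)$ are finitely generated on the left and $Z$-primary on the right, and their union is $H_Z^q$. By (i), each of them lies in the image of some $D^q_\ell(R/J)$, which is finitely generated on the right and $Z$-primary on the left.

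(iii) Let $t$ be the first minimum. By Lemma \ref{grade}, finitely generated $Z$-primary right modules have grade at least $t$. So $H^q_Z=0$ for $q<t$. If $t$ is finite and $I\subseteq P$ are in $\mathcal F(Z)$, then $D^{t-1}_r(P/I)=0$, so $D^t_r(R/P)\to D^t_r(R/I)$ is injective. This gives the embedding and the first equality. The second equality is the mirror image, by (i), and the noetherian property follows from (ii).
\end{proof}

\subsection{Cohomology at a clique}
For each clique $\Omega$, let $E_\Omega$ be the direct sum of the modules $E(R/L)$, where $L$ runs over the left ideals such that all associated primes of $R/L$ lie in $\Omega$. This is an $\Omega$-injective left module. It receives a non-zero map from every left module with an associated prime in $\Omega$. By (\ref{map}), it also receives one from every noetherian bimodule which is not $\Omega$-torsion on the left. Put
\[T^\Omega_p(X)=\Tor^R_p(X,E_\Omega),\qquad \beta(P)=\{p:T^\Omega_p(R/P)\neq0\}\quad(P\in\Omega).\]
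By (\ref{tor}), $p\in\beta(P)$ implies $D^p_r(R/P)\neq0$.

Call a noetherian bimodule $B$ \emph{$\Omega$-small} if no prime containing $\rann B$ is properly contained in a member of $\Omega$. This holds if $B$ is $Z(\Omega)$-primary on the right, and it passes to sub-bimodules and quotients.

\begin{lemma}\label{dev}
Let $B$ be an $\Omega$-small noetherian bimodule.

{\rm(i)} If $\rann B=P\in\Omega$, then $T^\Omega_p(B)\neq0$ if and only if $p\in\beta(P)$.

{\rm(ii)} In general, if $T^\Omega_p(B)\neq0$, then $p\in\beta(P)$ for some $P\in\Omega$.

{\rm(iii)} Suppose that $\beta(P)=\{n\}$ for all $P\in\Omega$. Then $T^\Omega_n$ is exact on $\Omega$-small bimodules, and $T^\Omega_n(B)\neq0$ unless $B$ is $\Omega$-torsion on the right.
\end{lemma}

\begin{proof}
(i) The maps $B\to B\otimes S_P$ and $R/P\to S_P$ have $\Omega$-torsion kernels and cokernels. So they induce isomorphisms on $T^\Omega_*$, by Proposition \ref{vanish}(i). Now use Lemma \ref{proj}.

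(ii), (iii) Filter $B$ by bonds. Each factor is either $\Omega$-torsion on the right, in which case $T_*^\Omega$ vanishes on it, or is covered by (i). A factor of the second kind occurs unless $B$ is $\Omega$-torsion on the right.
\end{proof}

\subsection{Concentration in one degree}
\emph{From here to the end of \S4, assume that $R$ has finite right injective dimension $m$.} For a finitely generated left module $Y$ there is then Ischebeck's spectral sequence \cite{Is},
\begin{equation}\label{ss}
E_2^{p,-q}=D^pD^qY\ \Longrightarrow\ Y,
\end{equation}
with abutment in total degree $0$. It is natural in $Y$, and $E_2^{p,-q}=0$ unless $0\leq p\leq m$. It arises from $\Hom_R(\Hom_R(G,R),I)$, where $G$ is a resolution of $Y$ by finitely generated projectives and $I$ is a finite injective resolution of $R_R$. So no hypothesis on the left injective dimension is involved. The differentials join the positions $(p,q)$ and $(p+r,q+r-1)$, for $r\geq2$.

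In particular every non-zero finitely generated left module has finite grade. Hence the number $t$ of Proposition \ref{lc}(iii) is always finite.

The use of a corner of (\ref{ss}) is familiar from \cite{SZ} and \cite[\S1]{YZ}. We apply it after passing to a direct limit.

\begin{proposition}\label{corner}
Let $\Omega$ be a clique, $Z=Z(\Omega)$ and $t=\min_{P\in Z}j^r(R/P)$. Suppose that there is $P\in\Omega$ such that
\begin{enumerate}
\item[(a)] $N=D^t_r(R/P)$ is a faithful right $R/P$-module; and
\item[(b)] $\beta(P)$ contains the largest element $n$ of $\bigcup_{P'\in\Omega}\beta(P')$.
\end{enumerate}
Then $\beta(P')\subseteq\{t\}$ for all $P'\in\Omega$.
\end{proposition}

\begin{proof}
Every element of $\beta(P')$ is at least $t$, so we must show that $n=t$. Apply the exact functor $\Hom_R(-,E_\Omega)$ to (\ref{ss}) with $Y=R/J$, and take the direct limit over $J\in\mathcal F(Z)$. By (\ref{tor}) and Proposition \ref{lc}(i), the resulting spectral sequence has $T^\Omega_p(H^q_Z)$ in position $(p,q)$ of its second page. Its page $m+2$ is zero off the diagonal $p=q$.

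The terms with $q<t$ vanish by Proposition \ref{lc}(iii). Those with $p>n$ vanish by Proposition \ref{lc}(ii) and Lemma \ref{dev}(ii). So no non-zero differential meets position $(n,t)$.

Now $N$ is a noetherian sub-bimodule of $H^t_Z$, and $T^\Omega_n(N)\neq0$ by Lemma \ref{dev}(i). Also $T^\Omega_{n+1}(H^t_Z/N)=0$, since $H^t_Z/N$ is a directed union of $\Omega$-small bimodules. Therefore $T^\Omega_n(H^t_Z)\neq0$. This term survives, so $n=t$.
\end{proof}

\section{Grade and height}

In this section $R$ has finite right injective dimension, and we assume:
\begin{enumerate}
\item[(H)] on each clique of maximal ideals, at least one of the functions $j^r(R/M)$ and $\ugr(M)$ is constant.
\end{enumerate}

\subsection{The grade of a prime ideal}

\begin{proposition}\label{codim}
For each clique $\Omega$ there is an integer $c(\Omega)\geq0$ with the following properties.

{\rm(i)} For $P\in\Omega$, we have $j^r(R/P)=c(\Omega)$ and $\beta(P)=\{c(\Omega)\}$. If $P$ is maximal, then also $\ugr(P)=c(\Omega)$.

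{\rm(ii)} For $P\in\Omega$, the bimodule $D_r^{c(\Omega)}(R/P)$ is noetherian and is torsion-free as a right $R/P$-module.

{\rm(iii)} $c(\Omega)<c(\Omega')$ whenever $\Omega<\Omega'$.
\end{proposition}

\begin{proof}
We use induction on the ordinal $d(\Omega)$. Put $Z=Z(\Omega)$ and $t=\min_{P\in Z}j^r(R/P)$. We shall see that $c(\Omega)=t$.

For (ii), note that the right torsion submodule of a noetherian bimodule killed on the right by $P$ is finitely generated on the left. It is therefore killed by a regular element of $R/P$, and so is unfaithful. In view of Proposition \ref{lc}(iii), (ii) will follow once we know that no non-zero element of $D^t_r(R/P)$ is killed on the right by an ideal properly containing $P$. This is automatic when $P$ is maximal.

\textbf{Step 1: Maximal ideals.} Let $d(\Omega)=0$, so that $Z=\Omega$ consists of maximal ideals. Let $M\in\Omega$. By Corollary \ref{supp}, the associated primes of the left module $D^p_r(R/M)$ are in $\Omega$. So $\beta(M)=\{p:D^p_r(R/M)\neq0\}$. Some member of $\Omega$ has grade $t<\infty$, so by (H) every $\beta(M)$ is non-empty. Let $n$ be the largest upper grade on $\Omega$. In either case of (H), some $M\in\Omega$ has both grade $t$ and upper grade $n$. Non-zero $R/M$-modules are faithful, so Proposition \ref{corner} gives $\beta(M')=\{t\}$ for all $M'\in\Omega$.

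\textbf{Step 2: Comparison with a larger clique.} Now let $d(\Omega)>0$. By induction, $c$ is defined and strictly increasing on the non-empty set of cliques above $\Omega$. So each of them lies above a minimal one. Let $\Omega'$ be any such minimal clique and put $n'=c(\Omega')$. We claim that, for all $P\in\Omega$,
\begin{equation}\label{jump}
T^{\Omega'}_p(R/P)\neq0\quad\Longleftrightarrow\quad p=n'-1.
\end{equation}
Put $A=R/P$. By Proposition \ref{vanish}(ii), $T^{\Omega'}_p(A)\cong T^{\Omega'}_{p+1}(S_P/A)$ for all $p\geq-1$. The bimodule $S_P/A$ is the directed union of the bimodules $B_x=Ax^{-1}A/A$, for bounded $x$. If $J\subseteq xA\cap Ax$ is a non-zero ideal, then $J$ kills $B_x$ on both sides. So $Ax^{-1}A\subseteq Ay^{-1}\cap y^{-1}A$ for any regular $y\in J$, and $B_x$ is noetherian.

The primes containing $\rann B_x$ lie in cliques above $\Omega$. By minimality of $\Omega'$, it follows that $B_x$ is $\Omega'$-small. Choose $P'\in\Omega'$ containing $P$, and a bounded $x\in P'/P$. Then $B_x$ contains $x^{-1}A/A\cong A/xA$, whose annihilator lies in $P'$. So this $B_x$ is not $\Omega'$-torsion on the right. By Lemma \ref{dev}(ii),(iii), $T^{\Omega'}_p(S_P/A)$ is non-zero exactly for $p=n'$. This proves (\ref{jump}).

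\textbf{Step 3: The grade is constant on $\Omega$.} By (\ref{jump}) and (\ref{tor}),
\begin{equation}\label{upper}
t\leq j^r(R/P)\leq n'-1\qquad(P\in\Omega).
\end{equation}
Since $\Omega'$ was any minimal clique above $\Omega$, we have $t<c(\Omega'')$ for all $\Omega''>\Omega$. So the minimum $t$ is attained in $\Omega$.

Let $P$ be any member of $\Omega$ with $j^r(R/P)=t$, and put $N=D^t_r(R/P)$, a non-zero noetherian bimodule. For an ideal $I\supsetneq P$, Lemma \ref{grade} gives $\Hom_R(R/I,N_R)\cong D^t_r(R/I)=0$. In particular $\rann N=P$, so $d(\lann N)=d(\Omega)$. As $N$ is $Z$-primary on the left, $\lann N$ lies in a member of $\Omega$, and hence also in a member of $\Omega'$. Thus the left module $N$ has non-zero maps to both $E_\Omega$ and $E_{\Omega'}$. The first map shows that $t\in\beta(P)$. The second, with (\ref{jump}), shows that $t=n'-1$.

Now (\ref{upper}) gives $j^r(R/P)=t$ for \emph{all} $P\in\Omega$, so the preceding paragraph applies to all of them. Choose $P$ to satisfy condition (b) of Proposition \ref{corner}. That proposition yields $\beta(P')=\{t\}$ for all $P'\in\Omega$, completing the induction.
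\end{proof}

Write $c(P)=c(\Omega)$ for $P\in\Omega$. Then $c$ is strictly increasing on chains of primes, and each non-empty set $Z_s=\{P:c(P)\geq s\}$ is closed. By Proposition \ref{lc}(iii) and Lemma \ref{grade},
\begin{equation}\label{lower}
\text{finitely generated $Z_s$-primary left or right modules have grade at least $s$.}
\end{equation}
When $Z_s$ is empty, only the zero module is $Z_s$-primary.

\subsection{Biduality}
Let $Y$ be a finitely generated $Z_s$-primary left module. By (\ref{lower}), the spectral sequence (\ref{ss}) has a natural edge map $\varepsilon_Y:Y\to D^sD^sY$. Its kernel has a finite filtration by subquotients of the modules $D^qD^qY$ with $q>s$.

\begin{lemma}\label{bidual}
Let $P$ be a prime with $c(P)=s$, and let $E$ be the injective hull of the left module $R/P$.

{\rm(i)} $\Tor^R_p(X,E)=0$ for all $p\neq s$ and all finitely generated $Z_s$-primary right modules $X$.

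{\rm(ii)} $\Hom_R(\ker\varepsilon_Y,E)=0$ for all finitely generated $Z_s$-primary left modules $Y$.
\end{lemma}

\begin{proof}
(i) Let $\Omega$ be the clique of $P$. We may assume that $XP_1=0$ with $P_1\in Z_s$. If $P_1\notin\Omega$, then $X$ is $\Omega$-torsion and Proposition \ref{vanish}(i) applies. So let $P_1\in\Omega$. Since $E$ is a summand of $E_\Omega$, the module $\Tor_p^R(R/P_1,E)$ vanishes for $p\neq s$. For $p=s$ it is $V=\Hom_R(N,E)$, where $N=D^s_r(R/P_1)$. By change of rings,
\[\Tor^R_p(X,E)\cong\Tor^{R/P_1}_{p-s}(X,V).\]
It therefore suffices to show that $V$ is flat over $R/P_1$.

The left module $N$ has a finite filtration whose factors $N_i$ are killed by primes in $Z_s$. If $\Hom_R(N_i,E)\neq0$, the prime in question lies in $P$, so it equals $P$. Then $\Hom_R(N_i,E)=\Hom_R(N_i,Q_P)$, because $\ann_E(P)=Q_P$. Every endomorphism of $Q_P$ extends to $E$, so this group has finite length over $\End_R(E)$. Hence so has $V$.

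By Proposition \ref{codim}(ii), a regular element of $R/P_1$ acts injectively on $N$. It thus acts on $V$ as a surjective $\End_R(E)$-linear map, and so bijectively. Therefore $V$ is a $Q_{P_1}$-module, and is flat over $R/P_1$.

(ii) By Corollary \ref{supp}, (\ref{tor}) and (i), $\Hom_R(D^qD^qY,E)=0$ for $q>s$.
\end{proof}

\subsection{Chains of primes; catenarity}
The next proof adapts Gabber's maximality principle, which is also the tool used for catenarity in \cite{GL} and \cite{YZ}. Lemma \ref{bidual} replaces the Auslander condition assumed there.

\begin{theorem}\label{cat}
Every saturated chain of primes from $P$ up to $P'$ has length $c(P')-c(P)$, and $c(P)=\hgt(P)$ for all primes $P$.
\end{theorem}

\begin{proof}
Let $P\subsetneq P'$ and $s=c(P)$. For the first claim it is enough to find a prime $P''$ with $P\subset P''\subseteq P'$ and $c(P'')=s+1$. Suppose that there is none.

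Put $A=R/P$, choose a bounded $x\in P'/P$, and consider the left modules $Y_k=Ax^{-k}\subseteq Q_P$. They form an ascending chain, and each $Y_k/A$ is unfaithful over $A$. Let $Y'_k/A$ be the largest $Z_{s+2}$-primary submodule of $Y_k/A$. By (\ref{lower}), the restriction $D^sY'_k\to D^s_\ell A$ is an isomorphism. By Lemma \ref{bidual}(ii), $\varepsilon_{Y'_k}$ is injective. So the ascending chain $(Y'_k)$ embeds in the finitely generated module $D^sD^s_\ell A$. Hence $Y'_{k+1}=Y'_k$ for some $k$.

The associated primes of $Y_{k+1}/Y'_{k+1}$ properly contain $P$ and are not in $Z_{s+2}$, so $c$ takes the value $s+1$ on them. Apply Proposition \ref{slc}(ii) to the ring $A$. It shows that this module is killed by a product $K$ of primes which contain $P$ and have $c=s+1$. None of these lies in $P'$, so $K\not\subseteq P'$. But $KY_{k+1}\subseteq Y'_{k+1}\subseteq Y_k$ gives $KA\subseteq Ax\subseteq P'/P$, a contradiction.

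Finally, the associated primes of $R_R$ have $c=0$. By Proposition \ref{slc}(ii), some product of primes with $c=0$ is zero. So $c$ vanishes on minimal primes, and $c=\hgt$ by the first claim.
\end{proof}

\begin{theorem}\label{mac}
For every non-zero noetherian bimodule $B$,
\[j^r(B)=\hgt(\rann B)\qquad\text{and}\qquad j^\ell(B)=\hgt(\lann B).\]
In particular, $R$ is height Macaulay.
\end{theorem}

\begin{proof}
Both inequalities $\geq$ follow from (\ref{lower}) and Theorem \ref{cat}.

Let $P\supseteq\rann B$ be a prime of least height $s$, with clique $\Omega$. Then $B$ is $\Omega$-small and is not $\Omega$-torsion on the right. By Lemma \ref{dev}(iii), $T^\Omega_s(B)\neq0$, so $D^s_rB\neq0$.

Now let $P\supseteq\lann B$ be a prime of least height $s$. By the mirror image of (\ref{map}), the left module $B$ has a non-zero map to $E(R/P)$. By Lemma \ref{bidual}(ii), $\varepsilon_B\neq0$, so $D^s_\ell B\neq0$.

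If $B$ is a subfactor, its two annihilators lie in members of the same cliques, by Lemma \ref{sub}. Height is constant on cliques, so the two annihilators have the same height.
\end{proof}

\section{Homological hierarchy}

\subsection{Proof of Theorem \ref{main}}
The bracketed statements follow from the others by adding the condition of finite global dimension. The implication (iii)$\Rightarrow$(ii) is clear, and (i) implies (H).

Assume (ii). Let $B$ be a subfactor defining a link from a maximal ideal $M$ to a maximal ideal $M'$. By Lemma \ref{proj} and its mirror image, $B$ is a projective generator over $R/M'$ on the right and over $R/M$ on the left. Hence
\[j^r(R/M')=j^r(B)=j^\ell(B)=j^\ell(R/M)=j^r(R/M).\]
So (ii) also implies (H).

Finally, (H) and finite right injective dimension give (i) by Proposition \ref{codim}(i), and (iii) by Theorem \ref{mac}. The last assertion follows from Proposition \ref{codim}(i) and Theorem \ref{cat}. \qed

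\subsection{Proof of Theorem \ref{fbn}}
We use three standard facts about an FBN ring \cite[Chapters 9 and 15]{GW}. For a finitely generated module $X$, the module $R/\ann X$ embeds in some $X^k$, so that (\ref{map}) holds for $X$. For such $X$ we have $\Kdim X=d(\ann X)$. Each indecomposable injective is a summand of some $E(R/P)$.

Fix a clique $\Omega$, and put $s=c(\Omega)$ and $T_p=T^\Omega_p$.

\textbf{Step 1: $T_p=0$ for $p>s$.} Suppose not. Choose an ideal $P$ maximal among those which kill some right module $X$ with $T_p(X)\neq0$ for some $p>s$, and fix such $X$ and $p$. Then $P$ is prime: if $IJ\subseteq P$ with $I,J\supsetneq P$, then $T_p$ vanishes on $XI$ and $X/XI$.

Each element of a torsion $R/P$-module is killed by an ideal properly containing $P$. By maximality and direct limits, $T_p$ and $T_{p+1}$ vanish on such modules. So $T_p(X)$ embeds in $T_p(X\otimes Q_P)$. As $Q_P=S_P$ is semisimple, $T_p(S_P)\neq0$. For $P\notin\Omega$ this contradicts Proposition \ref{vanish}(ii). For $P\in\Omega$ we have $T_p(S_P)\cong T_p(R/P)$, contradicting $\beta(P)\subseteq\{s\}$.

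\textbf{Step 2: The other side.} By Lemma \ref{bidual}(i), $T_p$ vanishes on finitely generated $Z_s$-primary right modules for $p\neq s$. So $T_s$ is exact on them. If such a module $X$ is not $\Omega$-torsion, then some $R/P_1$ with $P_1\in\Omega$ is a subquotient of some $X^k$, and so $T_s(X)\neq0$.

Let $P\in\Omega$, and apply $\Hom_R(-,E_\Omega)$ to (\ref{ss}) with $Y=R/P$. Only the column $p=s$ is non-zero, so $T_s(D^q_\ell(R/P))=0$ for $q\neq s$. Thus $D^q_\ell(R/P)$ is $\Omega$-torsion on the right for $q\neq s$. By the mirror image of (\ref{tor}), this gives the mirror image of the inclusion $\beta(P)\subseteq\{s\}$. Step 1 used only that inclusion and the results of \S2, so its mirror image holds too.

\textbf{Step 3: Conclusion.} Let $X$ be a finitely generated left or right module, and let $P$ be a prime containing the annihilator of $D^pX$. Then $D^pX$ has a non-zero map to $E(R/P)$. By (\ref{tor}) and Steps 1 and 2,
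\[p\leq c(P)=\hgt(P).\]
By (\ref{lower}), every submodule of $D^pX$ has grade at least $p$. Moreover $D^pX=0$ when $p$ exceeds $\sup_P\hgt(P)=\Kdim R$, which is at most $m$. Since $j^\ell(R/P)=j^r(R/P)=\hgt(P)$, both injective dimensions equal $\Kdim R$. This proves (ii), and (i) follows from the mirror image of Theorem \ref{main}.

For (iii), let $P\supseteq\ann X$ be a prime of least height $s$. Then $j(X)\geq s$ by (\ref{lower}). As $\Hom_R(X,E(R/P))\neq0$, Lemma \ref{bidual}(ii), now available on both sides, gives $D^sX\neq0$. In (iv), all maximal ideals have the same height, which must be $\Kdim R$. So $d(P)+\hgt(P)=\Kdim R$ for all primes $P$, by Theorem \ref{cat}, and (iv) follows from (iii). \qed

\subsection{Special cases}

\begin{corollary}
Let $R$ be an FBN ring of finite right injective dimension in which no two distinct maximal ideals are linked, for example a local one. Then $R$ is Auslander-Gorenstein, height Macaulay and catenary.
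\end{corollary}

\begin{proof}
Such a ring is trivially right injectively homogeneous.
\end{proof}

\begin{remarks}
(i) Let $R$ be finite over its centre. Subfactors are central bimodules, so grade symmetry in the sense of \cite{BM} implies grade symmetry in ours. Hence the $Z(R)$-Macaulay hypothesis can be deleted from \cite[Theorem 1.1(ii)]{BM}. In this special case one can also see this by factoring out a maximal central regular sequence, as in the proof given there.

(ii) Let $R$ be a noetherian algebra of finite Gelfand-Kirillov dimension such that $j(X)+\mathrm{GKdim}\,X=\mathrm{GKdim}\,R$ for all non-zero finitely generated left and right modules $X$. Then $R$ is grade symmetric, since Gelfand-Kirillov dimension is symmetric on subfactors \cite[Corollary 5.4]{KL}. If $R$ also has normal separation and finite right injective dimension, it is catenary by Theorem \ref{main}. So the Auslander condition is not needed for the catenarity assertion of \cite[Theorem 1.6]{GL}.
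\end{remarks}

\section{Beyond bounded separation}

\subsection{Subidealisers}
We now prove Theorem \ref{false}. Let $k=\mathbb C$. Both examples are subrings of idealisers, and the following facts are standard in that theory; compare \cite[\S\S5.5, 7.5]{MR}.

\begin{lemma}\label{ideal}
Let $T$ be an infinite dimensional simple noetherian $k$-algebra of finite global dimension, with quotient ring $Q$. Let $L$ be a right ideal of $T$ containing a regular element. Let $R$ be a noetherian subalgebra of $T$ in which $L$ is an ideal, such that $R/L$ is a finite dimensional algebra of finite global dimension.

{\rm(i)} Every non-zero ideal of $R$ contains $L$, and $R$ is prime with quotient ring $Q$.

{\rm(ii)} $T_R$ is projective and $R$ has finite global dimension.

{\rm(iii)} For a left or right $R/L$-module $X$, we have $D^0X=0$ and $D^{i+1}X\cong\Ext^i_R(X,Q/R)$ for $i\geq0$.

{\rm(iv)} If $q\in Q$ and $qL\subseteq R$, then $qL\subseteq L$.
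\end{lemma}

\begin{proof}
(i) If $I\neq0$ is an ideal of $R$, then $TIL=T$, so $I\supseteq LIL=LTIL=L$. As $L$ contains a regular element of $T$, the ring $R$ is prime and is an order in $Q$.

(ii) Since $TL=T$, we can write $1=\sum t_il_i$ with $t_i\in T$ and $l_i\in L$. The identity $t=\sum t_i(l_it)$ shows that $T_R$ is projective. So right $T$-modules have bounded projective dimension over $R$. This applies to $L$, so the same is true of right $R/L$-modules. For any right $R$-module $X$ there is an exact sequence
\[0\to\Tor_1^R(X,R/L)\to X\otimes_RL\to X\to X/XL\to0.\]
Its outer terms are $R/L$-modules and $X\otimes_RL$ is a $T$-module. This proves (ii).

(iii) On each side $Q$ is injective over $R$, and $\Hom_R(X,Q)=0$.

(iv) The $T$-module $(qL+L)/L$ is finite dimensional, hence zero.
\end{proof}

\subsection{Homogeneity without symmetry}
The first example is an idealiser at a point with critically dense orbit. Such rings were studied by Rogalski \cite{Ro} in the graded case and by Reynolds \cite{Re} in skew group rings. The noetherian property below is a case of Reynolds' criterion; we include a proof.

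\begin{example}
Let $C=k[x,y^{\pm1}]$, with the automorphism $\sigma(x)=x+1$, $\sigma(y)=2y$. Comparing rates of growth shows that a non-zero element of $C$ vanishes at only finitely many points of any orbit $\{(a+n,2^nb):n\in\mathbb Z\}$. So $C$ is $\sigma$-simple, and $T=C[z^{\pm1};\sigma]$ is a simple noetherian domain of finite global dimension. Put
\[\mathfrak m=\langle x,y-1\rangle,\qquad L=\mathfrak mT,\qquad R=k+L.\]
As a $C$-module, $T/L$ is a direct sum of pairwise non-isomorphic one-dimensional modules, permuted transitively by the powers of $z$. So it is a simple $T$-module with endomorphism ring $k$, and $R=\{t\in T:tL\subseteq L\}$.

\emph{$R$ is right noetherian.} If $v\in T/L$ is not in $R/L$, then $vL$ is a non-zero $T$-submodule, so $vL=T/L$. Thus $T/L$ has length $2$ over $R$. Given a right ideal $K$ of $R$, choose a finitely generated right ideal $K_0\subseteq K$ with $K_0T=KT$. Then $K/K_0$ is a subquotient of $K_0T/K_0L$, which has finite length over $R$.

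\emph{$R$ is left noetherian.} Let $J$ be a left ideal of $T$. Filter the $C$-module $T/J$ by adjoining successively the images of $1,z,z^2,\dots$, and then those of $z^{-1},z^{-2},\dots$. The factors are cyclic. Since $C$ is noetherian, there are ideals $\mathfrak a$ and $\mathfrak b$ such that the factor at $z^n$ is $C/\sigma^n(\mathfrak a)$ for $n\gg0$ and $C/\sigma^n(\mathfrak b)$ for $n\ll0$. By the property of orbits above, $\Tor_1^C(C/\mathfrak m,-)$ vanishes on all but finitely many factors. Hence
\[(L\cap J)/LJ\cong\Tor_1^T(T/L,T/J)\cong\Tor_1^C(C/\mathfrak m,T/J)\]
is finite dimensional. Given a left ideal $K$ of $R$, choose a finitely generated left ideal $K_0\subseteq K$ with $J:=TK=TK_0$. Then $LJ\subseteq K_0$, and $K\cap L\subseteq L\cap J$ has codimension at most one in $K$. So $K/K_0$ is finite dimensional.

By Lemma \ref{ideal}, $R$ has finite global dimension and $L$ is its only maximal ideal. So $R$ is homologically homogeneous. Now $L$ kills $T/R\neq0$ on the left, so $j^\ell(R/L)=1$ by Lemma \ref{ideal}(iii). On the other hand, suppose that $q\in Q$ and $qL\subseteq R$. Since
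\[\Hom_T(T/L,Q/T)\cong\Ext^1_T(T/L,T)\cong\Ext^1_C(C/\mathfrak m,T)=0,\]
we have $q\in T$. Then $q\in R$ by Lemma \ref{ideal}(iv). Hence $j^r(R/L)\geq2$, and $R$ is not grade symmetric. This proves Theorem \ref{false}(i).
\end{example}

\subsection{Symmetry without homogeneity}

\begin{example}
Let $W=k\langle x,\partial\rangle$ be the first Weyl algebra, $T=M_4(W)$ and $L=xT$. Let $\Lambda$ be the hereditary algebra of upper triangular $2\times2$ matrices, embedded in $M_4(k)$ by $\lambda\mapsto\mathrm{diag}(\lambda,\lambda_{11},\lambda_{22})$. On each side, $M_4(k)$ then has a direct summand consisting of four copies of each simple $\Lambda$-module. Put $R=\Lambda+L$, so that $R/L\cong\Lambda$.

The ring $k+xW$ is noetherian \cite[\S5.5]{MR}, and $R$ lies between its scalar copy and $M_4(k+xW)$. So $R$ is noetherian. By Lemma \ref{ideal}, it is prime of finite global dimension.

The bimodule $Q/R$ contains $M_4(k)/\Lambda$. As $\dim_k\Lambda=3$, the latter contains both simple $\Lambda$-modules on each side. By Lemma \ref{ideal}(iii), every non-zero finite dimensional $\Lambda$-module has grade $1$ over $R$. By Lemma \ref{ideal}(i), a subfactor of $R$ is either a $\Lambda$-bimodule, with both grades $1$, or a non-zero ideal, with both grades $0$. So $R$ is grade symmetric.

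Let $V_1$ be the projective simple right $\Lambda$-module and $V_2$ the other one. Their annihilators $M_1$ and $M_2$ in $R$ are in the same clique, since this is true in $\Lambda$. As $L\cong T$ is projective on the right and $V_1$ is a summand of $R/L$, we have $\ugr(M_1)=1$.

By Lemma \ref{ideal}(iv), the largest right $\Lambda$-submodule of $Q/R$ is $N=xTx^{-1}/R$. It maps onto
\[M_4(k)\otimes_k\bigl(xWx^{-1}/(k+xW)\bigr),\]
which is non-zero because $x\partial x^{-1}\notin W$. So $N$ maps onto $V_1$. Since $\Lambda$ is hereditary and $\Ext^1_\Lambda(V_2,V_1)\neq0$, we get $\Ext^1_\Lambda(V_2,N)\neq0$. By change of rings, this group embeds in $\Ext^1_R(V_2,Q/R)\cong D^2V_2$. Thus $\ugr(M_2)\geq2$, and $R$ is not right injectively homogeneous. This proves Theorem \ref{false}(ii).
\end{example}

\subsection{A remaining question}
In both examples the right module $T/L$ is faithful and has an essential submodule killed by $L$. So neither ring satisfies the strong second layer condition. We have not been able to decide the intermediate case.

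\begin{question}
Are conditions (i) and (ii) of Theorem \ref{main} equivalent for every noetherian ring with the strong second layer condition?
\end{question}

\end{document}
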